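# Ground states in rotating nonlinear lattices of arbitrary period

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study ground states of the cubic nonlinear Schrödinger equation on a ring rotating at speed $\omega$, with a nonlinearity coefficient that has $n\ge2$ wells. Self-focusing (SF), self-defocusing (SDF) and alternating lattices are treated rigorously, without truncation. In the SDF lattice the ground state is always symmetric. In the other two lattices the symmetry is either intact or completely broken, and for $n=3$ it breaks discontinuously at every $\omega<1/2$. In the alternating lattice with any $n\ge4$, rotation changes the order of the transition. We find the threshold near the edge of the rotational Brillouin zone for every $n$, and across the whole zone for large $n$. In the latter case the alternating lattice has three phases, separated by a continuous transition and by a jump to a narrow soliton.

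## I. INTRODUCTION

A spatial modulation of the Kerr coefficient, or of the atomic scattering length, can trap waves without any linear potential [1]. On a ring the modulation can be made to rotate, by twisting a pipe waveguide or by turning the field that controls a Feshbach resonance.

Li, Pang and Malomed [2] introduced this rotating model with two wells. Their computations identified the ground state as the second-harmonic (2H) mode or its symmetry-breaking descendant, and showed a supercritical transition between the two. A two-mode approximation gave the boundary near $\omega=1/2$. They proposed lattices of shorter period as an open problem.

Without rotation, numerical work on the alternating lattice found a second-order transition for two wells [3] and a first-order one for three, four and five wells [4]. A rotation-induced change in the type of bifurcation was seen numerically in a saturable double-well model [5]. For a uniform focusing coefficient the threshold is known exactly [6–8]. On the line, a zero-mean lattice is known to produce an effective quintic term, and its solitons need a minimum norm [9,10].

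Here we take any number $n\ge2$ of wells:
$$\sigma_{\rm SF}=-\sin^2(n\theta/2),\qquad \sigma_{\rm SDF}=\cos^2(n\theta/2),\qquad \sigma_{\rm alt}=\cos n\theta. \tag{1}$$
The wells are centered at $\theta=\pi/n$ modulo $2\pi/n$, and the model of Ref. [2] is $n=2$. For that case we prove the classification of ground states and justify their two-mode boundaries. For $n\ge3$ the picture is different: the transition can be discontinuous, and the linear law for the boundary can become a square-root law. We also prove the discontinuity reported in Ref. [4], for every $n\ge3$.

Section II sets up the variational problem. Section III states the results for each lattice, Section IV proves them, and Section V concludes.

## II. THE MODEL

In the rotating frame the $2\pi$-periodic field obeys
$$i\psi_z=-\tfrac12\psi''+i\omega\psi'+\sigma|\psi|^2\psi. \tag{2}$$
Boosts and conjugation reduce the speed to $0\le\omega\le1/2$ [2]. Let $P=\int|\psi|^2d\theta$ be the power and $\langle\cdot\rangle$ the average over the ring. We set
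$$\varrho=P/2\pi,\qquad \delta=\tfrac12-\omega,\qquad \tau=1-4\omega^2,\qquad \chi=\psi/\sqrt\varrho .$$
The Hamiltonian equals $\frac P2(\mathcal E-\omega^2)$, where
$$\mathcal E[\chi]=\langle|\chi'-i\omega\chi|^2\rangle+\varrho\langle\sigma|\chi|^4\rangle,\qquad \langle|\chi|^2\rangle=1. \tag{3}$$
A *ground state* (GS) is a minimizer of (3). It solves
$$-(\partial_\theta-i\omega)^2\chi+2\varrho\sigma|\chi|^2\chi=\Lambda\chi, \tag{4}$$
with chemical potential $(\Lambda-\omega^2)/2$. Uniqueness always means uniqueness up to a constant phase. The letter $C$ denotes positive constants independent of $n$, $\omega$ and $P$.

For $u=|\chi|$, put $A=\langle u'^2\rangle$ and $b=\langle u^{-2}\rangle^{-1}\le1$. If $u\in H^1$ has a zero, then $u^{-2}$ is not integrable and $b=0$. Consequently $b$ is continuous under uniform convergence. Integrating $(u^2)'$ gives
$$\max u^2\le1+2\pi A^{1/2}/d\quad\text{if $u$ has period }2\pi/d. \tag{5}$$
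Hence GSs exist, and they depend compactly on the parameters: along a convergent sequence of parameters, a subsequence of GSs converges to a GS.

The following elimination of the phase is taken from Ref. [7].

**Lemma 1.** *The least value of $\mathcal E$ at a given modulus $u$ is*
$$E[u]=A+\omega^2b+\varrho\langle\sigma u^4\rangle. \tag{6}$$
*For $\omega<1/2$ a GS has no zeros, is determined by its modulus, and shares every period of the modulus. The modulus solves*
$$-u''+\omega^2b^2u^{-3}+2\varrho\sigma u^3=\Lambda u. \tag{7}$$

*Proof.* Let $\chi=ue^{i\vartheta}$ have no zeros and winding number $k$. By Cauchy–Schwarz, $\langle u^2(\vartheta'-\omega)^2\rangle\ge(k-\omega)^2b$, with equality only for $\vartheta'=\omega+(k-\omega)b/u^2$. The best choice is $k=0$, and it is the only one if $\omega<1/2$. If $u$ has a zero, we can take $\vartheta'=\omega$ and place the phase jump there. This proves (6).

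Suppose a GS vanishes at $\theta_0$. Then $e^{-i\omega\theta}\chi$ solves a real linear equation and vanishes at $\theta_0$, so it is a constant times a real function. Periodicity of $\chi'(\theta_0)\ne0$ forces $e^{2\pi i\omega}$ to be real, which excludes $0<\omega<1/2$. At $\omega=0$ the modulus itself solves (4), and a nontrivial nonnegative solution cannot vanish. The remaining claims follow from the formula for $\vartheta'$ and from varying (6). ∎

We call a GS *symmetric* if it has period $2\pi/n$. Let $P_c$ be the infimum of the powers at which an asymmetric GS exists. The transition is:

- *discontinuous* if an asymmetric GS already exists at $P_c$, alongside a symmetric one;
- *continuous* otherwise, so that the asymmetric GSs bifurcate from a symmetric one;
- *sharp* if the GS is unique for $P<P_c$ and every GS is asymmetric for $P>P_c$.

## III. RESULTS

### A. The classification of ground states

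**Theorem 1.** *Consider the SF or the alternating lattice, with $n\ge2$ and $0\le\omega<1/2$.*

*(a) At every power, each GS is, up to a phase and a lattice rotation,*
$$\chi=\sum_{k\in d\mathbb Z}c_ke^{ik(\theta-\pi/n)},\qquad c_k>0,\qquad d=n\ \text{ or }\ d=1. \tag{8}$$

*(b) The threshold satisfies*
$$\tau/C\le P_c\le\pi\tau\ \ \text{(SF)},\qquad n\sqrt\tau/C\le P_c\le2\pi n\sqrt{\tau/7}\ \ \text{(alternating)}. \tag{9}$$
*For the alternating lattice with $n=2$, the lower bound is replaced by $\tau/C$. Above the upper bounds, no GS is symmetric.*

*(c) For $n=3$ the transition is discontinuous at every $\omega$.*

Thus the intensity of a GS is even about the center of a well and is largest there. For $n=2$, the two cases of (8) are the 2H and 2H-breaking modes of Ref. [2].

### B. The self-focusing nonlinearity

**Theorem 2.** *(a) There is a $\delta_0>0$, independent of $n$, such that for $0<\delta<\delta_0$ the transition is sharp, and is continuous if and only if $n\neq3$. As $\delta\to0$, uniformly in $n$,*
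$$P_c\sim8\pi\delta/3\quad(n=2),\qquad P_c\sim4\pi\delta\quad(n\ge3). \tag{10}$$

*(b) For all sufficiently large $n$, the transition is sharp and continuous throughout $0\le\omega<1/2$. As $n\to\infty$, $P_c\sim\pi(1-4\omega^2)$ uniformly in $\omega$.*

### C. The self-defocusing nonlinearity

**Theorem 3.** *For every $n\ge2$, $P>0$ and $0\le\omega<1/2$, the GS is unique, symmetric and orbitally stable. At $\omega=1/2$ there are exactly two GSs. They have the same modulus, of period $2\pi/n$, and winding numbers 0 and 1.*

### D. The alternating nonlinearity

Define a constant by a problem on the line,
$$p_*=\inf\frac{\int f^2dx\,\int f_x^2\,dx}{\int f^4\cos x\,dx}, \tag{11}$$
where the infimum runs over real $f\in H^1(\mathbb R)$ with a positive denominator. We show below that $\frac12\le p_*\le\frac{\sinh\pi}{4\pi}<0.92$. Therefore
$$\omega_*=\tfrac12\sqrt{1-6p_*^2/\pi^2}\in(0.34,\,0.47).$$

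**Theorem 4.** *(a) Theorem 2(a) holds for the alternating lattice, with (10) replaced by*
$$P_c\sim4\pi\delta\quad(n=2),\qquad P_c\sim2\pi\sqrt{\frac{(n^2-1)(n^2-4)}{6(n^2-3)}\,\delta}\quad(n\ge3). \tag{12}$$

*(b) For each $n\ge4$ there is an $\omega_n>0$ such that, for $0\le\omega<\omega_n$, the transition is discontinuous and $P_c\le0.96\,n$.*

*(c) For all sufficiently large $n$, the transition is sharp throughout $0\le\omega<1/2$. As $n\to\infty$, uniformly in $\omega$,*
$$P_c\sim n\min\Big\{p_*,\ \pi\sqrt{(1-4\omega^2)/6}\Big\}. \tag{13}$$
*There is also a localization threshold $P_s\sim np_*$. Every GS has $\max|\chi|^2\le C$ below $P_s$, and $\max|\chi|^2\ge n/C$ above it. At $P_s$ the chemical potential drops by at least $n^2/C$.*

*For fixed $\omega<\omega_*$ and large $n$, we have $P_c=P_s$ and the transition is discontinuous. For fixed $\omega>\omega_*$ and large $n$, we have $P_c<P_s$ and the transition at $P_c$ is continuous.*

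Parts (a) and (b) show that rotation changes the order of the transition for every $n\ge4$. In part (c), the symmetric, extended asymmetric and localized phases meet, in the limit, at $(\omega,P/n)=(\omega_*,p_*)$. This is a critical end point, where the continuous line terminates on the line of jumps.

## IV. THE ANALYTICAL APPROACH

### A. Basic inequalities

**Lemma 2.** *For $u\ge0$ with $\langle u^2\rangle=1$, the quantities*
$$D_1=A-\tfrac14(1-b),\qquad D_2=A-\tfrac1{16}(\langle u^6\rangle-b),\qquad D_3=A-\tfrac14(\langle u^4\rangle-1)$$
*are nonnegative. If $D_3=0$, or if $D_1=D_2=0$, then $u\equiv1$.*

The first inequality is due to Exner, Harrell and Loss [11]. The third expresses the known threshold of the uniform ring [8].

*Proof.* Lemma 1 with $\omega=1/2$ and $\varrho=0$ gives $A+b/4\ge1/4$. Equality requires $u=|a_0+a_1e^{i\theta}|$, that is, $u^2=1+\epsilon\cos(\theta-\theta_0)$, and then $b=\sqrt{1-\epsilon^2}$. In homogeneous form the inequality reads
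$$4\langle w'^2\rangle+\langle w^{-2}\rangle^{-1}\ge\langle w^2\rangle. \tag{14}$$

For $u>0$, apply (14) to $w=u^2$ as a function of the angle $m$ defined by $dm=u^2d\theta$. The result is $16A+b\ge\langle u^6\rangle$, so $D_2\ge0$. Functions with zeros follow by approximation. When $D_1=0$, direct evaluation gives $16D_2=\frac32(1-b)^2$, which vanishes only for $u\equiv1$.

Finally, $16(D_3-D_2)=\langle u^2(2-u^2)^2\rangle-b$. This is nonnegative by Cauchy–Schwarz, because $\langle2-u^2\rangle=1$. Equality makes $u^2(2-u^2)$ constant, and hence $u$ constant. ∎

The next identity combines division by a known solution, as in Ref. [12], with a change of angle.

**Lemma 3.** *Let $u_0>0$ be a normalized solution of (7), with $b=b_0$. Introduce the angle $s$ by $ds=b_0u_0^{-2}d\theta$. For any normalized $u=u_0w$,*
$$E[u]-E[u_0]=b_0\Big[\langle w_s^2\rangle_s+\omega^2\big(\langle w^{-2}\rangle_s^{-1}-\langle w^2\rangle_s\big)\Big]+\varrho\langle\sigma(u^2-u_0^2)^2\rangle. \tag{15}$$
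*The bracket is nonnegative.*

*Proof.* Integration by parts and (7) give
$$\langle u'^2\rangle=\langle u_0^2w'^2\rangle+\Lambda-\omega^2b_0^2\langle w^2u_0^{-2}\rangle-2\varrho\langle\sigma u_0^2u^2\rangle.$$
Subtract the case $w=1$ and pass to the variable $s$. By (14), the bracket is at least $\tau\langle w_s^2\rangle_s$. ∎

*Proof of the upper bounds in (9).* Let $u_0$ be the modulus of a symmetric GS. A lattice rotation shifts $s$ by $2\pi/n$, so the choice $w^2=1+\epsilon\cos(s-s_0)$ preserves the norm. The bracket in (15) then equals $\frac\tau4(1-\sqrt{1-\epsilon^2})$. Averaging over $s_0$ and letting $\epsilon\to0$ yields $\varrho\langle\sigma u_0^4\rangle\ge-\tau/4$. Since $A+\omega^2b\ge\omega^2$, a GS can be symmetric only if
$$\min E\ge\omega^2-\tau/4 .$$

In the SF lattice $E[1]=\omega^2-\varrho/2$, so this requires $P\le\pi\tau$.

In the alternating lattice take $u^2=1-\epsilon\cos n\theta$ and put $\nu=n^2/4-\omega^2$. Then $E-\omega^2=\nu(1-\sqrt{1-\epsilon^2})-\varrho\epsilon$, whose minimum is $\nu-\sqrt{\nu^2+\varrho^2}$. The condition becomes $\varrho^2\le\nu\tau/2+\tau^2/16$, and the right side is at most $n^2\tau/7$. ∎

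We shall twice need an elementary fact about Landau functions.

**Lemma 4.** *Let $G_j(\zeta,\lambda)$ be smooth near $(0,\lambda_0)$, with $G_j(0,\lambda)=0$. Assume either that $\zeta\in\mathbb C$ and $G_j$ is invariant under $\zeta\mapsto e^{2\pi i/n_j}\zeta$ with $n_j\ge3$, or that $\zeta\in\mathbb R$ and $G_j$ is even. Suppose $G_j$ converges with all derivatives to*
$$g_2(\lambda)|\zeta|^2+g_4(\lambda)|\zeta|^4+O(|\zeta|^6),\qquad g_2(\lambda_0)=0,\quad g_2'(\lambda_0)<0,\quad g_4(\lambda_0)>0.$$
*Then, on a fixed small neighborhood and for large $j$, there is $\lambda_j\to\lambda_0$ such that $\zeta=0$ is the only minimizer for $\lambda<\lambda_j$ and is not a minimizer for $\lambda>\lambda_j$. Unless $n_j=3$, it is also the only minimizer at $\lambda_j$.*

*Proof.* By symmetry the Taylor series of $G_j$ starts with $g_{2,j}(\lambda)|\zeta|^2$. On a small neighborhood, therefore, $\partial_\lambda G_j\le\frac12g_2'(\lambda_0)|\zeta|^2$. Take $\lambda_j=\inf\{\lambda:\min G_j<0\}$. Strict monotonicity in $\lambda$ gives the first claim, and convergence gives $\lambda_j\to\lambda_0$. Unless $n_j=3$ there are no cubic terms, so $G_j\ge g_{2,j}|\zeta|^2+\frac12g_4(\lambda_0)|\zeta|^4$. Since $g_{2,j}(\lambda_j)\ge0$, the last claim follows. ∎

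### B. The two-mode reduction

This subsection proves Theorems 2(a) and 4(a), apart from the discontinuity for $n=3$, which is Theorem 1(c).

Set $\epsilon=\varrho$ in the SF case and $\epsilon=\varrho/n$ in the alternating case. Put $\tilde\sigma=\varrho\sigma/\epsilon$ and $N(\chi)=\langle\tilde\sigma|\chi|^4\rangle$. In the alternating case $N=-\langle(|\chi|^4)'\sin n\theta\rangle$. In both cases, then, $N$ is a quartic form on $H^1$ bounded uniformly in $n$. By (5), it also satisfies $|N|\le C(1+\langle|\chi'|^2\rangle)$ on normalized fields.

In Fourier coefficients,
$$\mathcal E-\omega^2=\sum_k[k(k-1)+2k\delta]\,|c_k|^2+\epsilon N(\chi).$$
By the upper bounds in (9), we need only consider $\epsilon\le C\sqrt\delta$. Write
$$\chi=\sqrt{1-\langle|w|^2\rangle}\;\chi_*+w,\qquad \chi_*=a_0+a_1e^{i\theta},\qquad |a_0|^2+|a_1|^2=1,$$
where $w$ contains neither of the harmonics 0 and 1. Comparison with $\chi=1$ shows that a GS has $\|w\|_{H^1}^2\le C(\epsilon+\delta)$.

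For small $\delta$, the energy is uniformly convex in $w$ on a fixed small ball. The implicit function theorem gives a unique minimizing $w$. It is smooth in $(a_0,a_1,\delta,\epsilon)$, with bounds independent of $n$, and it vanishes at $\epsilon=0$. The GSs thus correspond exactly to the minimizers of a reduced energy.

Put $t=|a_1|^2$ and $\varphi=\arg(a_1/a_0)$. Let $F_k$ be the Fourier coefficients of $\tilde\sigma|\chi_*|^2\chi_*$. The reduced energy is
$$2\delta t+\epsilon N(\chi_*)-4\epsilon^2\sum_{k\ne0,1}\frac{|F_k|^2}{k(k-1)}+O(\epsilon^3+\delta\epsilon^2). \tag{16}$$
A GS is symmetric exactly when $t=0$.

We have $\langle|\chi_*|^4\rangle=1+2t(1-t)$. The average $\langle|\chi_*|^4\cos n\theta\rangle$ equals $t(1-t)\cos2\varphi$ for $n=2$ and vanishes for $n\ge3$. So the second-order term of (16) is needed only in the alternating lattice with $n\ge3$.

In that case, $|\chi_*|^2\chi_*$ has harmonics $-1,0,1,2$, with squared moduli
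$$t(1-t)^2,\qquad(1-t)(1+t)^2,\qquad t(2-t)^2,\qquad t^2(1-t).$$
Their shifts by $\pm n$ are all distinct and avoid 0 and 1. The second-order term therefore equals
$$-\frac{2\varrho^2}{n^2-1}\Big[1+5t(1-t)+\frac{n^2+2}{n^2-4}\,t(1-t)\Big].$$

In every case the nonconstant leading part of (16) is $2\delta t-\Gamma\gamma(\varphi)\,t(1-t)$, with $\max\gamma=1$:

| Lattice | $\Gamma$ | $\gamma$ |
|---|---|---|
| SF, $n=2$ | $3\varrho/2$ | $(2-\cos2\varphi)/3$ |
| SF, $n\ge3$ | $\varrho$ | $1$ |
| alternating, $n=2$ | $\varrho$ | $-\cos2\varphi$ |
| alternating, $n\ge3$ | $\dfrac{12(n^2-3)\varrho^2}{(n^2-1)(n^2-4)}$ | $1$ |

Subtract the value at $t=0$, divide by $2\delta+\Gamma$, and set $\lambda=\Gamma/(2\delta+\Gamma)$, which increases with $P$. As $\delta\to0$, the result converges to
$$(1-\lambda)t-\lambda\gamma\,t(1-t).$$
The convergence is uniform in $n$ and $\lambda$. It includes all derivatives in $(a_0,a_1)$ and, near $\lambda=1/2$, in $\lambda$.

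For $\lambda<1/2$, the point $t=0$ is the unique and nondegenerate minimizer of the limit. It is a critical point of (16) by symmetry, so it remains the unique minimizer. For $\lambda>1/2$ it is not a minimizer.

At $\lambda=1/2$ the limit is at least $t^2/2$, so only a neighborhood of $t=0$ matters. There we use $\zeta=\sqrt t\,e^{i\varphi}$. For $n\ge3$ the limit is $(1-2\lambda)|\zeta|^2+\lambda|\zeta|^4$. For $n=2$ the direction $\operatorname{Re}\zeta$ is nondegenerate, and minimizing over it leaves an even function of $\operatorname{Im}\zeta$ with the same limit.

Lemma 4 applies along every sequence $(n_j,\delta_j)$ with $\delta_j\to0$. It gives a sharp transition, continuous for $n\neq3$, at $\Gamma\sim2\delta$. This is (10) and (12). ∎

These formulas also give the lower bounds in (9) for $\delta<\delta_0$. For $\delta\ge\delta_0$, the linear problem has a spectral gap of at least $2\delta_0$. The implicit function theorem then makes the GS unique, and hence symmetric, for $\epsilon\le1/C$. This completes Theorem 1(b).

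### C. Positivity of the Fourier coefficients

We use the idea of replacing Fourier coefficients by their moduli, as in Ref. [13]. Move the origin to the center of a well. The Fourier coefficients $s_m$ of $-\sigma$ are then nonnegative, with $s_{\pm n}>0$, and
$$\mathcal E=\sum_k(k-\omega)^2|c_k|^2-\varrho\sum s_{k_1+k_2-k_3-k_4}\,c_{k_1}c_{k_2}\bar c_{k_3}\bar c_{k_4}. \tag{17}$$

*Proof of Theorem 1(a).* The replacement $c_k\to|c_k|$ cannot raise (17). For a GS, therefore, every term of the quartic sum is nonnegative, and the $|c_k|$ define another GS.

Equation (4) for this second GS shows that the support of $(c_k)$ contains $k_1+k_2-k_3\pm n$ whenever it contains $k_1,k_2,k_3$. It is thus invariant under shifts by $n$ and closed under $k_1+k_2-k_3$. Hence it is a coset of $d\mathbb Z$, with $d$ dividing $n$. The modulus then has period $2\pi/d$, so by Lemma 1 the coset is $d\mathbb Z$ itself.

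Let $\vartheta_k=\arg c_k$. Whenever $k_1+k_2-k_3-k_4=\pm n$, we have $\vartheta_{k_1}+\vartheta_{k_2}=\vartheta_{k_3}+\vartheta_{k_4}$ modulo $2\pi$. Taking $k_2=k_4$ shows that $\vartheta_k$ has period $n$. The relation then also holds for $k_1+k_2=k_3+k_4$, so $\vartheta_k$ is affine. A constant phase and a lattice rotation remove it.

Suppose $1<d<n$. The functions $u$ and $\tilde u=u(\cdot+2\pi/n)$ have equal norms, so they agree at some point $\theta_0$. Replace $u$ by $\tilde u$ on $[\theta_0,\theta_0+2\pi/d]$. This changes none of the integrals in (6), nor the norm. The new function is therefore a minimizer and solves (7). It agrees with $u$ on the rest of the ring, so it equals $u$ by uniqueness for the differential equation. Then $u=\tilde u$, contradicting $d<n$. ∎

*Proof of Theorem 1(c).* Landau's criterion predicts a discontinuity when a cubic invariant is present. We show that its coefficient cannot vanish.

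Suppose the transition is continuous. Then asymmetric GSs $\chi_j$ with positive coefficients converge to a symmetric GS $\chi_0$ at $P_c>0$. Let $h_j$ be the part of $\chi_j$ with harmonics not divisible by 3, normalized in $L^2$. Projecting (4) on these harmonics shows that $h_j$ is bounded in $H^2$. A subsequence converges to a normalized $h$ with nonnegative coefficients, and
$$-(\partial_\theta-i\omega)^2h-\Lambda h=-2\varrho\sigma\big(2|\chi_0|^2h+\chi_0^2\bar h\big). \tag{18}$$
In Fourier space all terms on the right are nonnegative. Thus a positive coefficient of $h$ at $k$ forces positive coefficients at $k\pm3$ and $-k\pm3$. In particular, those at $k=\pm1$ are positive.

Expand the energy of $(\chi_0+\epsilon h)/\sqrt{1+\epsilon^2}$. The linear term vanishes by symmetry and the quadratic term vanishes by (18). What remains is
$$\mathcal E[\chi_0]+4\varrho\epsilon^3\langle\sigma|h|^2\operatorname{Re}(\bar\chi_0h)\rangle+O(\epsilon^4).$$
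Every Fourier term of the cubic coefficient is nonpositive. The term with $(k_1,k_2,k_3,k_4)=(1,1,-1,0)$ is strictly negative. A small $\epsilon>0$ therefore lowers the energy, which is a contradiction. ∎

### D. Averaging over a fine lattice

Write $\varrho\sigma=-\alpha+\beta n\cos n\theta$. In the SF case $(\alpha,\beta)=(\varrho/2,\varrho/2n)$, and in the alternating case $(\alpha,\beta)=(0,\varrho/n)$. With $S=\sin n\theta$, integration by parts gives
$$A+\beta n\langle u^4\cos n\theta\rangle=\langle(u'-2\beta Su^3)^2\rangle-4\beta^2\langle S^2u^6\rangle .$$
When $4\beta\max u^2<n$, define $U\ge0$ by
$$u^2=\frac{U^2}{1+\eta},\qquad \eta=\frac{4\beta}{n}U^2\cos n\theta .$$
Equivalently, $u^{-2}=U^{-2}+(4\beta/n)\cos n\theta$. This substitution leaves $b$ unchanged, and $u'-2\beta Su^3=(u/U)^3U'$. We obtain the exact formula
$$E=\Big\langle\frac{U'^2-4\beta^2S^2U^6}{(1+\eta)^3}\Big\rangle+\omega^2b-\alpha\Big\langle\frac{U^4}{(1+\eta)^2}\Big\rangle. \tag{19}$$

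On bounded subsets of $H^1$, (19) differs by $O(1/n)$ from
$$E_\infty[U]=\langle U'^2\rangle+\omega^2b-\alpha\langle U^4\rangle-2\beta^2\langle U^6\rangle .$$
The same holds for all derivatives of the difference in $U$, $\alpha$ and $\beta$. Here the term $\langle U^6\cos2n\theta\rangle$ is estimated by one integration by parts. Rescaling $U$ by a smooth factor $1+O(1/n)$ turns the constraint into $\langle U^2\rangle=1$. All these changes commute with lattice rotations.

**Lemma 5.** *Let $n\to\infty$ along a sequence on which $\omega$ tends to a limit below $1/2$. Consider only powers at which all GSs have $A\le C$, with $\varrho\le1$ in the SF case and $\beta\le1/6$ in the alternating case. There is a power $P_m$, asymptotic to $\pi\tau$ (SF) or to $\pi n\sqrt{\tau/6}$ (alternating), such that for large $n$ the GS is unique for $P\le P_m$ and every GS is asymmetric for $P>P_m$.*

*Proof.* Along any subsequence with convergent $\alpha$ and $\beta$, the functions $U$ have weak limits. These minimize $E_\infty$, because any competitor can be transformed back to finite $n$. The energies converge, so the convergence is strong in $H^1$.

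Put $\kappa=\tau/4-\alpha-6\beta^2$, using the limiting parameters. Collecting terms, in the manner of Ref. [7], gives
$$E_\infty[U]-E_\infty[1]=(1-4\alpha-32\beta^2)D_1+32\beta^2D_2+4\alpha D_3+\kappa(1-b). \tag{20}$$
In the SF limit $\beta=0$, and $\kappa\ge0$ implies $4\alpha\le1$. In the alternating case $\alpha=0$ and $32\beta^2\le8/9$. By Lemma 2, $U=1$ is the unique minimizer whenever $\kappa\ge0$.

For $U^2=1+f$, the quadratic part of (20) is
$$\sum_{k\ne0}\Big(\frac{k^2-1}4+\kappa\Big)|f_k|^2 .$$
If $\kappa>0$, the minimum is nondegenerate, so the GS is unique for large $n$. If $\kappa<0$, the constant is not a minimizer. Symmetric GSs would converge to the constant, so there are none.

Near $\kappa=0$, minimize over the harmonics $|k|\ge2$ by the implicit function theorem. This leaves functions of $\zeta=f_1$. They are invariant under lattice rotations and converge smoothly to a radial function with quadratic term $2\kappa|\zeta|^2$.

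It remains to check the quartic coefficient. By symmetry, the eliminated field has the form $f=\epsilon\cos\theta+q\epsilon^2\cos2\theta+O(\epsilon^3)$ for some real $q$. Through order $\epsilon^4$,
$$A=\tfrac18\epsilon^2+\big(\tfrac12q^2-\tfrac3{16}q+\tfrac1{32}\big)\epsilon^4,\qquad 1-b=\tfrac12\epsilon^2+\big(\tfrac12q^2-\tfrac34q+\tfrac18\big)\epsilon^4,$$
$$\langle f^2\rangle=\tfrac12\epsilon^2+\tfrac12q^2\epsilon^4,\qquad\langle f^3\rangle=\tfrac34q\epsilon^4 .$$
To the same order, therefore,
$$D_1=\tfrac38q^2\epsilon^4,\qquad D_2=\tfrac38\big(q-\tfrac14\big)^2\epsilon^4,\qquad D_3=D_2+\tfrac1{128}\epsilon^4 .$$
At $\kappa=0$, the combination (20) has a positive quartic coefficient for every $q$. Lemma 4, with $\lambda=\varrho$ (SF) or $\lambda=\beta$ (alternating), gives $P_m$. The condition $\kappa=0$ gives its asymptotics. ∎

### E. The self-focusing nonlinearity

*Proof of Theorem 2(b).* By (9), only $\varrho\le1$ matters. A GS then satisfies $A\le\omega^2+\max u^2$, so $A\le C$ by (5).

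Take any sequence with $n\to\infty$ and convergent $\omega$. If the limit is below $1/2$, Lemma 5 gives the claim. If the limit is $1/2$, Theorem 2(a) gives it, since $4\delta\sim\tau$. The sequence was arbitrary, so the conclusion is uniform in $\omega$. ∎

### F. The self-defocusing nonlinearity

*Proof of Theorem 3.* Minimize $\mathcal E$ among fields of period $2\pi/n$, and repeat the proof of Lemma 1 on one cell. The factor $e^{2\pi i\omega/n}$ is not real for $0<\omega\le1/2$, and nonzero winding numbers are multiples of $n$. Hence the modulus $u_0$ of the minimizer is positive and solves (7), even at $\omega=1/2$.

Lemma 3 now gives, for every normalized $u$,
$$E[u]-E[u_0]\ge\varrho\langle\sigma(u^2-u_0^2)^2\rangle .$$
Since $\sigma>0$ almost everywhere, $u_0$ is the only minimizing modulus. The optimal winding number is 0 for $\omega<1/2$, and is 0 or 1 at $\omega=1/2$.

Minimizing sequences are compact in $H^1$, and (2) conserves power and energy. Orbital stability follows by the argument of Cazenave and Lions [14]. ∎

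### G. The alternating nonlinearity

**Bounds on $p_*$.** It suffices to consider $f>0$. Put $r=f^2$, $M=\int r\,dx$ and $dm=r\,dx$. Opial's inequality [15] states that $\int_0^M|rr_m|\,dm\le\frac M4\int_0^Mr_m^2\,dm$ when $r$ vanishes at both ends. Thus
$$\int f^4\cos x\,dx\le2\int r|r_x|\,dx\le2M\int f_x^2\,dx,$$
and $p_*\ge1/2$.

For $f=\operatorname{sech}(x/2)$, the integrals of $f^2$, $f_x^2$ and $f^4\cos x$ are $4$, $1/3$ and $16\pi/(3\sinh\pi)$. This gives the upper bound.

We shall also use that, at $\omega=0$, the normalized trial state $u\propto|f(n\theta-\pi)|$ has energy
$$E=\frac{n^2}{(\int f^2)^2}\Big[\int f^2\int f_x^2-\frac Pn\int f^4\cos x\Big], \tag{21}$$
with integrals over $|x|\le\pi n$. Rotation adds at most $\omega^2$.

**Proof of Theorem 4(c).** Let $K=A+\omega^2b$, and recall that $\beta=P/2\pi n$ and $E=K+\beta N$. A GS has $E\le E[1]=\omega^2$.

*Step 1: a gap.* Let $\beta\le1/6$, and suppose that a GS has $\max u^2\le\varepsilon n$ with $\varepsilon$ small. Then $|\eta|\le C\varepsilon$. With $B=\langle U'^2\rangle$, the inequality $D_2\ge0$ gives $\langle U^6\rangle\le(16+C\varepsilon)B+C$. Integration by parts gives
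$$|\langle U^6\cos2n\theta\rangle|\le\frac3n\max U^2\,\langle U^6\rangle^{1/2}B^{1/2}\le C\varepsilon(1+B).$$
Hence (19) implies
$$E\ge(1-32\beta^2-C\varepsilon)B-C\ge(\tfrac19-C\varepsilon)B-C .$$
Fix $\varepsilon$ small enough that this bounds $B$, and therefore $K$.

For large $n$, each GS thus belongs to one of two classes. It is *extended*, with $K\le C$, or it is *localized*, with $\max u^2>\varepsilon n$ and hence $K\ge n^2/C$ by (5).

*Step 2: a single jump.* Take GSs at $\beta<\tilde\beta$ and use each as a competitor for the other. Adding the two inequalities gives $\tilde N\le N$, and then $\tilde K\ge K$. So the class can change only once.

To locate the change, set $f=u-\min u$ and cut the ring at a zero of $f$. Definition (11) gives $|\langle nf^4\cos n\theta\rangle|\le2\pi A/p_*$. Moreover,
$$|\langle n(u^4-f^4)\cos n\theta\rangle|=4|\langle S(u^3-f^3)u'\rangle|\le12\max u\;A^{1/2}\le C(1+A^{3/4}).$$
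Therefore
$$E\ge\Big(1-\frac P{np_*}\Big)A-C(1+A^{3/4}).$$
For fixed $P/n<p_*$ and large $n$, all GSs are extended. For fixed $P/n>p_*$, a compactly supported $f$ in (21) gives a negative energy of order $n^2$, which excludes extended GSs.

Since $p_*/2\pi<1/6$, there is a single switching power $P_s\sim np_*$. By compactness, both classes occur at $P_s$. The identity $\Lambda=2E-K$ gives the drop of the chemical potential.

A localized GS at $P_s$ has $-N\ge n^2/C$. By monotonicity this persists at all larger powers. Since $|N|\le n\max u^2$, we get $\max u^2\ge n/C$ for all $P>P_s$.

*Step 3: symmetry.* A symmetric GS has $\beta<1$ by (9). It also obeys $A\le\omega^2+4\beta A^{1/2}\max u^2$. Together with (5) for $d=n$, this gives $A\le C$ for large $n$. So every GS above $P_s$ is asymmetric.

Below $P_s$, Lemma 5 applies. The transition is therefore sharp, with $P_c=\min\{P_m,P_s\}$. It is continuous if $P_m<P_s$ and discontinuous if $P_s<P_m$. The two asymptotic values cross at $\omega_*$. Sequences with $\omega\to1/2$ are covered by (12), which makes (13) uniform. ∎

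**Proof of Theorem 4(b).** We first take $\omega=0$, $n\ge4$ and $P\le0.96n$. Use the variable $x=n\theta$, with dots for $x$-derivatives and $\|\cdot\|$ for the root mean square. Put $a=4\beta/n\le0.6112/n\le0.1528$.

*Step 1: symmetry is broken at $P=0.96n$.* For a symmetric $u$, the inequality $D_3\ge0$ on one cell gives $\|u^2-1\|\le2\|\dot u\|$. Hence
$$\frac E{n^2}=\|\dot u\|^2+\frac a4\langle u^4\cos x\rangle\ge(1-a)\|\dot u\|^2-\frac a{\sqrt2}\|\dot u\|, \tag{22}$$
and $E\ge-2\beta^2/(1-a)>-0.056$.

Now use $f=\operatorname{sech}(x/2)$ in (21). On $|x|\le\pi n$ we have $\int f^2\le4$, $\int f_x^2\le1/3$ and $\int f^4\cos x\ge1.45$. At $P=0.96n$ this gives $E<-0.058$. Thus $P_c\le0.96n$ whenever $\omega^2<0.002$.

*Step 2: size of a symmetric GS.* Since $E\le0$, (22) gives $\|\dot u\|<0.128$. Write $u=\langle u\rangle v$ with $v=1+y$, and put $Y=\|\dot y\|$ and $m=\max|y|$. We have $\langle u\rangle^2\ge1-\|\dot u\|^2$, and the Fourier series gives $m\le\pi Y/\sqrt3$. It follows that $m<0.24$.

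Equation (7) becomes
$$\ddot v=\xi v^3\cos x+\ell v,\qquad 0\le\xi=\tfrac a2\langle u\rangle^2\le0.3056/n\le0.0764,$$
with a constant $\ell$. Multiplying by $v^{-3}$ and using $\langle v^{-2}\rangle\ge1$ gives $0\le\ell\le3\langle\dot v^2v^{-4}\rangle$. Multiplying by $y$ then gives
$$Y^2\le-\xi\langle(y+3y^2+3y^3+y^4)\cos x\rangle .$$

Split $Y^2=Y_1^2+Y_2^2$ into the contributions of the first harmonic and of the higher ones. Then
$$|\langle y\cos x\rangle|\le Y_1/\sqrt2,\qquad|\langle y^2\cos x\rangle|\le\tfrac12Y_1Y_2+\tfrac14Y_2^2\le0.56\,YY_2 .$$
The last two terms, $3y^3+y^4$, contribute at most $\xi(3m+m^2)Y^2$. Cauchy–Schwarz yields
$$\big\{[1-\xi(3m+m^2)]^2-(1.68\,\xi)^2\big\}Y^2\le\xi^2/2 .$$
With $m<0.24$, this gives $Y^2\le0.58\xi^2$, and hence $m<0.11$. Using the inequality again gives $Y^2\le0.54\xi^2<0.0032$.

For $|y|\le0.11$ we have
$$v^{-6}\le1-6y+30y^2,\qquad v^6\le1+6y+18y^2,\qquad v^4+v^{-4}\le2.23 .$$
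Define $J=\langle v^{-6}\rangle\langle6v^4\dot v^2+2\ell v^6\rangle$. The bound on $\ell$, together with $\langle v^6\rangle\ge1$, gives
$$J\le6\langle v^{-6}\rangle\langle v^6\rangle\langle\dot v^2(v^4+v^{-4})\rangle\le6(1.10)(1.06)(2.23)(0.54)\,\xi^2<\frac{0.79}{n^2}.$$
For $n\ge4$, concavity of the sine gives $\sin^2(\pi/n)\ge8/n^2$. Therefore
$$J<\pi^{-2}\sin^2(\pi/n). \tag{23}$$

*Step 3: no symmetry-breaking zero mode.* We use a Lyapunov-type estimate for the linearized operator $L=-\partial_x^2+3\xi v^2\cos x+\ell$. Direct differentiation gives $Lv^3=-6v\dot v^2-2\ell v^3$.

Suppose $L(v^3g)=0$ with $g\not\equiv0$ and $g(x+2\pi)=e^{2\pi ik/n}g(x)$, where $n$ does not divide $k$. Then
$$\langle v^6|\dot g|^2\rangle=\langle(6v^4\dot v^2+2\ell v^6)|g|^2\rangle .$$
The boundary condition also gives $2\sin(\pi/n)\max|g|\le\int_0^{2\pi}|\dot g|\,dx$. By Cauchy–Schwarz,
$$\pi^{-2}\sin^2(\pi/n)\max|g|^2\le\langle v^{-6}\rangle\langle v^6|\dot g|^2\rangle\le J\max|g|^2 ,$$
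which contradicts (23).

*Step 4: conclusion.* Suppose the transition is continuous along a sequence $\omega_j\to0$, possibly identically zero. By Step 1 and compactness, there are asymmetric GS moduli $u_j$ converging to a symmetric GS at $\omega=0$ with $P\le0.96n$.

By (7), the nonzero differences $u_j-u_j(\cdot+2\pi/n)$ solve linear equations whose coefficients converge to those of $L$. After normalization, a subsequence converges to a nonzero element of $\ker L$ whose $n$ lattice translates sum to zero. One of its Floquet components is a zero mode of the kind excluded in Step 3. ∎

## V. CONCLUSION

We have classified the ground states of all three rotating lattices by symmetry, for every number of wells, every power and every $\omega<1/2$. For two wells, this proves the identification of ground states made numerically in Ref. [2], and shows that the two-mode boundaries found there are asymptotically exact.

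Shorter periods behave differently. With three wells, symmetry always breaks discontinuously. In an alternating lattice with four or more wells, it breaks discontinuously at slow rotation and continuously near the zone edge. For many wells, (13) gives the threshold over the whole zone, and the change of order occurs at $\omega_*$.

Some questions remain open. For a fixed small $n$ away from the zone edge, we have not proved that the transition is sharp. Its order there is settled only by Theorems 1(c) and 4(b). The constant $p_*$ is characterized and bounded, but not evaluated. The excited modes of Ref. [2] and the two-dimensional version of the model are not treated here.
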